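\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand\Hol{\mathrm{Hol}} \newcommand\Aut{\mathrm{Aut}} \newcommand\Out{\mathrm{Out}}
\newcommand\Sym{\mathrm{Sym}} \newcommand\Sy{\mathrm{S}} \newcommand\A{\mathrm{A}}
\newcommand\Z{\mathrm{C}} \newcommand\D{\mathrm{D}} \newcommand\M{\mathrm{M}}
\newcommand\PSL{\mathrm{PSL}} \newcommand\PGL{\mathrm{PGL}} \newcommand\GL{\mathrm{GL}}
\newcommand\AGL{\mathrm{AGL}} \newcommand\PSU{\mathrm{PSU}} \newcommand\PSp{\mathrm{PSp}}
\newcommand\Sp{\mathrm{Sp}} \newcommand\POm{\mathrm{P}\Omega}
\newcommand\F{\mathbb{F}} \newcommand\calL{\mathcal{L}}
\newcommand\C{\mathbf{C}} \newcommand\N{\mathbf{N}} \newcommand\Cen{\mathbf{Z}}
\renewcommand\le{\leqslant} \renewcommand\ge{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Supersolvable transitive subgroups]
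{Finite quasiprimitive permutation groups with a supersolvable transitive subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We determine the socles and O'Nan--Scott types of the finite quasiprimitive permutation groups with a supersolvable transitive subgroup, and bound the number of simple factors of the socle, sharply in most cases. When the subgroup is metacyclic, we identify it exactly in the diagonal and product action types. This leads to a complete determination of the metacyclic B-groups.
\end{abstract}

\section{Introduction}

A permutation group is \emph{quasiprimitive} when all its nontrivial normal subgroups are transitive; every primitive group has this property. Since Burnside and Schur it has been known that a transitive subgroup of simple structure places strong restrictions on a primitive group. A finite group $R$ is a \emph{B-group} if every primitive group containing $R$ as a regular subgroup is $2$-transitive. Wielandt \cite{W49} proved that dihedral groups are B-groups, and his work leads to the following problem.

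\vskip0.1in
\noindent{\bf Problem A.} Which metacyclic groups are regular subgroups of primitive groups that are not $2$-transitive?
\vskip0.1in

Answers are known for cyclic, dihedral and dicyclic groups (see \cite[Section~25]{W64} and \cite{Scott}), and there are classifications for abelian groups \cite{Li} and for groups of order $p^4$ \cite{Herbig}. Liebeck, Praeger and Saxl \cite{LPS00,LPS10} studied transitive and regular subgroups of primitive groups in general. Regular subgroups of wreath products are the subject of \cite{DDHW}.

The closest work to ours is that of Li, Pan and Xia \cite{LPX}, who gave necessary conditions for a quasiprimitive group to contain a metacyclic transitive subgroup $R$. They showed in particular that a nonabelian socle has at most two simple factors. Their theorem does not identify $R$ in the infinite families of product action type, and so it leaves Problem~A open. Solvable factors of almost simple groups were classified in \cite{LX,BL,FLLWXZ}, and \cite{FLLWXZ} also describes the quasiprimitive groups with a solvable transitive subgroup.

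We extend the theorem of Li, Pan and Xia from metacyclic to supersolvable subgroups, and we sharpen it in the metacyclic case. The \emph{rank} of a group is the least $r$ such that every subgroup of prime power order is generated by $r$ elements. The \emph{cyclic length} of a supersolvable group is the least length $\ell$ of a series of normal subgroups with cyclic factors. Thus $r\le\ell$, and the metacyclic groups are those with $\ell\le2$. Let $\calL$ consist of the simple groups $\A_n$ and $\PSL_n(q)$ together with
\begin{gather*}
\PSU_3(8),\ \PSU_4(2),\ \PSU_4(3),\ \PSU_4(8),\\
\M_{11},\ \M_{12},\ \M_{22},\ \M_{23},\ \M_{24},\ \mathrm{J}_2,\ \mathrm{HS},\ \mathrm{He}.
\end{gather*}
We use the eight O'Nan--Scott types of \cite[Section~5]{Praeger}. A group of product action type with socle $T^k$ acts faithfully on an invariant partition identified with $\Delta^k$, as a subgroup of $H\wr\Sy_k$ with $H\le\Sym(\Delta)$ almost simple. We write $m=|\Delta|$, so that $m\ge5$, and we write $v_p$ for the $p$-adic valuation.

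\begin{theorem}\label{Main}
Let $G\le\Sym(\Omega)$ be a finite quasiprimitive group with socle $T^k$, where $T$ is simple. Let $R$ be a supersolvable transitive subgroup of $G$, of rank $r$ and cyclic length $\ell$. Then one of the following holds.
\begin{itemize}
\item[(a)] $G$ is affine, $T=\Z_p$ and $k\le\ell\lceil\log_p(k+1)\rceil$.
\item[(b)] $G$ is almost simple and $T\in\calL$.
\item[(c)] $G$ is of holomorph simple, holomorph compound, simple diagonal or compound diagonal type, $T=\PSL_2(p)$ with $p\ge5$ prime, $k=2j$, $|\Omega|=|T|^j$ and $j\le\min\{r,\ell-1\}$.
\item[(d)] $G$ is of product action type and $T\in\calL$. If $m$ is not a prime power then $k\le r$, and if $m=p^e$ then $k-v_p(k!)/e\le r$.
\end{itemize}
Conversely, every $T\in\calL$ occurs in \textup{(b)}, and in \textup{(d)} for every $k\ge2$. The bound in \textup{(c)} is attained for all $p$ and $j$. The bounds in \textup{(d)} are attained for all $k\ge2$ whenever $m$ is a prime or is not a prime power.
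\end{theorem}

In (d) it follows that $k\le(3r-1)/2$, and that $k\le(4r-1)/3$ unless $m=8$. The last bound is attained when $m=5$ and $k$ is a power of $5$. We do not determine the best bound in (d) when $m$ is a proper prime power, or in (a) when $p\le k$. In (b) we determine the socles, not all the factorizations.

For the metacyclic case we refer to Table~\ref{TabB}, which lists groups
\[
\langle a,b\mid a^\alpha=1,\ b^\beta=a^\gamma,\ a^b=a^\rho\rangle
\]
of order $\alpha\beta$. In the table $p$ is a prime.

\begin{table}[htbp]
\caption{}\label{TabB}
\centering\small
\begin{tabular}{|l|l|p{8.3cm}|}
\hline
row & $(\alpha,\beta,\gamma)$ & conditions\\
\hline
1 & $(p,1,0)$ & $p$ odd, $\rho=1$\\
\hline
2 & $(m,m,0)$ & $m\ge3$, $\rho^m\equiv1\pmod m$\\
3 & $(m/2,2m,0)$ & $6\le m\equiv2\pmod4$, and $\rho$ has order $2$ or $4$ modulo each prime divisor of $m/2$\\
4 & $(m,m,m/2)$ & $4\mid m$, and $\rho\equiv-1$ modulo $4$ and modulo each odd prime divisor of $m$\\
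5 & $(2m,m/2,0)$ & $m=2^e\ge4$, $\rho=3$ or $5$\\
\hline
6 & $(p,(p^2-1)/2,0)$ & $p\ge5$, $\rho$ has order $p-1$ modulo $p$\\
7 & $(p(p+1)/2,p-1,0)$ & $p\ge5$, $\rho\equiv-1$ modulo $(p+1)/2$, and $\rho$ has order $p-1$ or $(p-1)/2$ modulo $p$ according as $p\equiv1$ or $3\pmod4$\\
\hline
8 & $(p,(p-1)/2,0)$ & $7\le p\equiv3\pmod4$, $\rho$ has order $(p-1)/2$ modulo $p$\\
9 & $(\alpha,\beta,0)$ & $(\alpha,\beta,\rho)=(9,3,4)$, $(29,7,7)$, $(31,5,2)$, $(73,9,2)$ or $(513,9,4)$\\
\hline
\end{tabular}
\end{table}

\begin{theorem}\label{Meta}
In Theorem~\textup{\ref{Main}}, suppose that $R$ is metacyclic.
\begin{itemize}
\item[(a)] In case \textup{(c)}, $k=2$, and $R$ is regular and lies in row $6$ or $7$ of Table~\textup{\ref{TabB}}.
\item[(b)] In case \textup{(d)}, $k=2$. Moreover, $R$ acting on $\Delta^2$ is either permutation isomorphic to the group
\[
R(m,\rho)=\langle(x,y)\mapsto(x+1,y),\ (x,y)\mapsto(\rho x,y+1)\rangle
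\]
on $(\mathbb Z/m\mathbb Z)^2$ for some unit $\rho$, or is regular and lies in row $3$, $4$ or $5$ of Table~\textup{\ref{TabB}}.
\end{itemize}
All these groups occur.
\end{theorem}

This allows us to solve Problem~A.

\begin{corollary}\label{Bgroups}
A nontrivial finite metacyclic group is a B-group if and only if it is not isomorphic to a group in Table~\textup{\ref{TabB}}.
\end{corollary}

The last group in row~9 comes from a factorization with socle $\PSU_4(8)$. This factorization appears in \cite{LX} but is missing from \cite[Theorem~3.3]{LPX} in the arXiv version, so we use that theorem only as a source of examples.

Section~2 contains the basic lemmas on wreath products. In Section~3 we extract the almost simple case from the classification of Li and Xia \cite{LX}. Sections~4, 5 and~6 treat the affine, diagonal and product action types, and the results above are proved in Section~7. We rely on the classification of finite simple groups through the cited results.

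\section{Preliminaries}

All groups are finite. We write $n_p$ for the $p$-part of $n$, and we take standard facts about small simple groups from \cite{atlas}. The group $\Sy_m\wr\Sy_k$ always acts on $\Delta^k$, where $|\Delta|=m\ge2$, and $\Sy_m^k$ is its \emph{base}.

We use the following properties of a supersolvable group $R$ without comment. For each prime $p$, the Hall subgroup for the primes at least $p$ is normal. Every nontrivial normal section that is an $\F_p$-space contains an invariant line. Hence a $p'$-subgroup acts diagonalizably on such a section, and an element of order prime to $p(p-1)$ centralizes every normal $p$-subgroup.

If $R$ is transitive on $\Omega$ and $X$ is a Hall $\pi$-subgroup of $R$, then the length of each $X$-orbit is divisible by the $\pi$-part of $|\Omega|$. It equals that number if $X$ is normal. Also, a cyclic normal subgroup of a transitive group is semiregular \cite[Lemma~2.1]{LPX}.

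\begin{lemma}\label{Box}
Let $R\le\Sy_m\wr\Sy_k$ be transitive.
\begin{itemize}
\item[(a)] The stabilizer $R_i$ of the $i$-th coordinate induces a transitive group on that coordinate.
\item[(b)] A Sylow $p$-subgroup of $R$ has an orbit $\Delta_1\times\dots\times\Delta_k$ with $|\Delta_i|=m_p$ for all $i$. It induces on this orbit a subgroup of $\Sy_{m_p}\wr\Sy_k$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $R_i$ preserves a proper nonempty subset $\Sigma$ of $\Delta$. The set $\{\omega:\omega_i\in\Sigma\}$ has one $R$-image for each coordinate in the orbit of $i$. The number of these images that contain $\omega$ is an $R$-invariant nonconstant function of $\omega$. This contradiction proves (a).

After conjugation, a Sylow $p$-subgroup $P$ of $R$ lies in $W\wr\Sy_k$, where $W$ is a Sylow $p$-subgroup of $\Sy_m$. Now $W$ has an orbit $\Delta_0$ of length $m_p$. Then $P$ preserves $\Delta_0^k$, and all its orbits have length divisible by $m_p^k$. This proves (b).
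\end{proof}

We call an orbit as in (b) a \emph{box}.

\begin{lemma}\label{Rank}
Let $R\le\Sy_m\wr\Sy_k$ be transitive of rank $r$.
\begin{itemize}
\item[(a)] If $m_p=p^e>1$, then $k-v_p(k!)/e\le r$.
\item[(b)] Suppose that $R$ is supersolvable and $m$ is not a prime power. If $p$ is the largest prime divisor of $m$, then the Sylow $p$-subgroups of $R$ lie in the base, and $k\le r$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\overline P$ be the group induced on a box by a Sylow $p$-subgroup $P$. A Sylow $p$-subgroup of $\Sy_{p^e}$ has a normal series with $e$ elementary abelian factors. So the part of $\overline P$ in the base has order at most $p^{er}$. Hence $p^{ek}\le|\overline P|\le p^{er}(k!)_p$, which gives (a). If $P$ lies in the base, the same count gives $k\le r$.

It remains to show that $P$ lies in the base under the hypotheses of (b). We may replace $R$ by a Hall subgroup for the primes dividing $m$, so that $P\trianglelefteq R$. Treating one orbit of coordinates at a time, we may assume that $R$ is transitive on the coordinates.

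Let $P_0$ be the intersection of $P$ with the base. By Lemma~\ref{Box}(a), the orbits of $P_0$ partition each coordinate into blocks of a common size $p^c$. Thus $R$ acts transitively on a product $\Gamma$ of $k$ sets of size $m/p^c$, and $P_0$ acts trivially on $\Gamma$. The orbits of $P$ on $\Gamma$ have length $p^{(e-c)k}$, and this is at most $|P:P_0|\le(k!)_p<p^k$. So $c=e$, and $P$ acts trivially on $\Gamma$. Since $m/p^e>1$, it follows that $P$ fixes every coordinate.
\end{proof}

We need three known results about simple groups.

\begin{lemma}\label{Simple}
Let $T$ be a nonabelian simple group.
\begin{itemize}
\item[(a)] \textup{(Kazarin \cite{Kazarin})} If an almost simple group with socle $T$ is a product of two solvable subgroups, then $T$ is $\PSL_2(q)$, $\PSL_3(q)$ with $q\in\{3,4,5,7,8\}$, $\PSL_4(2)$, $\PSp_4(3)$, $\PSU_3(8)$ or $\M_{11}$.
\item[(b)] \textup{(\cite[Theorem~B]{DGHP})} There are two prime divisors of $|T|$ whose product divides the order of no solvable subgroup of $T$.
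\item[(c)] \textup{(See \cite[Lemma~3.8]{BY})} If a prime $s$ divides $|T|$, then $|\Out(T)|_s<|T|_s$.
\end{itemize}
\end{lemma}

\section{Almost simple type}

\begin{theorem}\label{AS}
Let $G$ be almost simple with socle $L$. If $G=HK$ with $H$ supersolvable and $K$ core-free, then $L\in\calL$. Conversely, each $L\in\calL$ is the socle of a primitive group with a supersolvable transitive subgroup.
\end{theorem}

\begin{proof}
We begin with the examples. For $\A_n$ and $\PSL_n(q)$ there are cyclic ones, in $\Sy_n$ and $\PGL_n(q)$. For $\PSU_3(8)$, $\PSU_4(2)$ and the Mathieu groups there are metacyclic ones in \cite[Theorem~3.3]{LPX}. For $\PSU_4(3)$, $\mathrm J_2$, $\mathrm{HS}$ and $\mathrm{He}$ there are regular subgroups $3^4{:}2$, $5^2{:}4$, $5^2{:}4$ and $7^{1+2}{:}6$, respectively; see \cite{LPS10}.

Let $L=\PSU_4(8)$. Row~21 of \cite[Table~1.2]{LX} gives a subgroup $H$ of $\Aut(L)$ that is transitive on the $4617$ totally isotropic lines, with $H\cap L\le513{:}3$. It normalizes a subgroup of order $19$, so it lies in $\Gamma\mathrm U_1(8^3)=\Z_{513}{:}\Z_{18}$. As $4617=513\cdot9$, the subgroup $\Z_{513}{:}\Z_9$ is regular.

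Now let $G=HK$, and suppose that $L\notin\calL$. By \cite[Lemma~2(i)]{LPS96} we may assume that $G=HL=KL$. Then $n=|L:K\cap L|$ divides $|H|$, and $G$ fixes the $L$-class of $K\cap L$. By Lemma~\ref{Simple}(a) and \cite[Theorem~1.1 and Proposition~4.4]{LX}, one of two things happens. Either $L=\mathrm{Suz}$ and $n=2\cdot3^4\cdot11$, or, up to automorphisms, $H\cap L\le M$ and $n_0\mid n$ for some $(L,M,n_0)$ in Table~\ref{TabLX}. The first is impossible, since a Hall $\{3,11\}$-subgroup of $H$ would lie in the normalizer $11{:}10$ of a Sylow $11$-subgroup.

\begin{table}[htbp]
\caption{}\label{TabLX}
\centering\small
\begin{tabular}{|l|l|l|}
\hline
$L$ & $M$ & $n_0$\\
\hline
$\Sp_{2m}(q)$, $q$ even, $m\ge2$ & $U{:}Z.m$, $U=S^2W$ & $q^m(q^m-1)/2$\\
$\Omega_{2m+1}(q)$, $q$ odd, $m\ge2$ & $U{:}Z.m$, $U=\Lambda^2W.W$ & $q^m(q^m-1)/2$\\
$\POm^+_{2m}(q)$, $m\ge4$ & $U{:}Z.m$, $U=\Lambda^2W$ & $q^{m-1}(q^m-1)/(2,q-1)$\\
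$\PSU_{2m}(q)$, $m\ge2$ & $U{:}Z.m$, $U=q^{m^2}$ & $q^{2m-1}(q^{2m}-1)/(q+1)$\\
\hline
$\PSp_4(p)$, $p=5,7,11,23$ & $p^{1+2}{:}(p'\text{-group})$ & $p^2(p^2-1)/2$\\
$\PSp_6(3)$ & $3^{1+4}{:}2^{1+4}.\D_{10}$ & $2^7\cdot3^5\cdot5$\\
$\Omega_7(3)$ & $3^5{:}2^4.\AGL_1(5)$ & $2^3\cdot3^3\cdot5$\\
$\Omega_9(3)$ & $3^{6+4}{:}2^{1+4}.\AGL_1(5)$ & $2^3\cdot3^4\cdot5$\\
$\POm_8^+(3)$ & $3^6{:}2^4.\AGL_1(5)$ & $2^3\cdot3^3\cdot5$\\
$\Omega_7(3)$ & $3^{3+3}{:}13{:}3$ & $3^5\cdot13$\\
$\POm_8^+(3)$ & $3^6{:}(3^3{:}13{:}3)$, $3^{3+6}{:}13.3$ & $3^7\cdot13$\\
$\Omega_8^+(2)$ & $2^2{:}15.4$ & $120$\\
$\Omega_8^+(2)$ & $2^6{:}15.4$ & $960$\\
$\Sp_6(2)$ & $3^{1+2}{:}2.\Sy_4$ & $36$\\
$\PSU_3(3)$ & $3^{1+2}{:}8$ & $36$\\
$\PSU_3(5)$ & $5^{1+2}{:}8$ & $50$\\
\hline
\end{tabular}
\end{table}

In the first four rows $q=p^f$, and $U$ is the unipotent radical of the stabilizer of a totally singular $m$-space $W$. In the unitary case $U$ is the space of Hermitian forms on $W$. The cyclic group $Z$ comes from a Singer cycle $\F_{p^d}^\times$ on $W$, where $d=2mf$ in the unitary case and $d=mf$ otherwise. Since $G$ fixes the class of $K\cap L$, it involves no graph automorphism of $\Sp_4(2^f)$. It involves no triality either, except possibly when $n_0=3^7\cdot13$.

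\textbf{Case 1.} The first four rows, with $L\ne\PSp_4(p)$.

Here $d\ge3$. Let $s$ be a primitive prime divisor of $p^d-1$, and take $s=7$ if $p^d=64$. Then $s$ divides $n_0$ but not $(p-1)m|\Out(L)|$. So $H\cap L$ has an element $x$ of order $s$, and $x$ centralizes $H\cap U$.

An element $\lambda$ of $Z$ acts on the layers of $U$ with eigenvalues that are Galois conjugates of $\lambda$ or of the $\lambda^{1+q^i}$, with $i$ odd in the unitary case. Hence in the first three rows $|\C_U(x)|\le q^{m/2}$ for $m$ even, and $\C_U(x)=1$ for $m$ odd. In the fourth row $|\C_U(x)|\le q^m$ for $m$ odd, and $\C_U(x)=1$ for $m$ even. We also have
\[
(n_0)_p\le|H|_p\le|\C_U(x)|\,(2mf)_p.
\]
This inequality fails if $p$ is odd or $L$ is unitary.

So $p=2$, and we are in the first or third row. The Hall $2'$-subgroup $O$ of $H\cap UZ$ is normal in $H\cap L$, so it centralizes $H\cap U$. It is conjugate to a subgroup of $Z$, its order is divisible by $s$, and $2^d-1$ divides $|O|d$. Suppose that $\C_U(O)\ne1$. Then $m$ is even and $|O|$ divides $2^{d/2}+1$. So $2^{d/2}-1$ divides $d$, which forces $d=2$, a contradiction.

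Therefore $H\cap U=1$. This gives $2^{d-1}\le d_2$ in the first row, and $2^{f(m-1)}\le2d_2$ in the third. The only solution is $L=\Omega_8^+(2)$, with $M=2^6{:}15.4$ and $n_0=120$. We treat it in Case~4.

\textbf{Case 2.} $L=\PSp_4(p)$ with $p\ge5$.

Here $U=\mathbf O_p(M)=p^{1+2}$ is the radical of a parabolic subgroup containing $M$, and $|H\cap U|\ge p^2$. So $H\cap L$ fixes a line of $U/\Cen(U)$, and hence lies in a Borel subgroup. It follows that $(p^2-1)/2$ divides $(p-1)^2$, which is false.

\textbf{Case 3.} The six rows with $L=\PSp_6(3)$, $\Omega_7(3)$, $\Omega_9(3)$ or $\POm_8^+(3)$.

Now $H\cap L$ contains an element $x$ of order $5$ or $13$, whichever divides $n_0$. It centralizes $H\cap\mathbf O_3(M)$, and its centralizer in $\mathbf O_3(M)$ has order at most $9$. Thus $|H|_3\le9$ if $x$ has order $5$, and $|H|_3\le81$ if $x$ has order $13$. In each case $|H|_3<(n_0)_3$.

\textbf{Case 4.} $L=\Omega_8^+(2)$.

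The group $H$ has a normal subgroup $O$ of order $15$, which acts on $\mathbf O_2(M)$ without nontrivial fixed points. So $|H\cap L|\le60$. As $|G/L|\le2$, we get $|H|=n=120$ and $G=L.2$. We may therefore take $G=W(E_8)/\{\pm1\}$, with $H$ regular on the pairs of opposite roots.

Being semiregular, $O$ is generated by the image of $c^2$ for a Coxeter element $c$. The centralizer of $c^2$ in $W(E_8)$ is $\langle c\rangle$, so $|\N_G(O)|\le15\cdot8$ and $H=\N_G(O)$. But $c$ is inverted by a product of four commuting reflections, and this product fixes a pair of roots, a contradiction.

\textbf{Case 5.} $L=\Sp_6(2)$, $\PSU_3(3)$ or $\PSU_3(5)$.

Let $L=\Sp_6(2)$, and put $U=\mathbf O_3(M)$. Since $9$ divides $|H|$, either $H$ fixes a line of $U/\Cen(U)$, or its image in $M/U\cong\GL_2(3)$ has a normal subgroup of order $3$. In both cases $H$ normalizes a Sylow $3$-subgroup $\Z_3\wr\Z_3$ of $L$, and so lies in $\Sp_2(2)\wr\Sy_3$. That group has orbits of lengths $9$ and $27$ on the $36$ quadratic forms of plus type, so $H$ is intransitive.

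Let $L=\PSU_3(3)$, and put $U=\mathbf O_3(M)$. Then $M/U$ acts as $\F_9^\times$ on $U/\Cen(U)$, and $H\cap L$ fixes a line. So $|H\cap L|_2\le2$. A Sylow $2$-subgroup of $H$ therefore has order $4$, is semiregular on the $36$ points, and contains an involution of $L$. However, all involutions of $L$ are conjugate, and $K\cap L=\PSL_2(7)$ has even order.

Let $L=\PSU_3(5)$. Here $K\cap L=\A_7$ and $|G/L|\le2$. Distinct Sylow $5$-subgroups meet trivially, so $H$ normalizes one of them, say $U$. The group $\N_G(U)$ acts on $U/\Cen(U)=\F_{25}$ by the maps $z\mapsto\mu z$ and, if $G\ne L$, the maps $z\mapsto\mu z^5$, where $\mu^8=1$. Since $H$ fixes a line, only maps with $\mu\in\F_5$ occur in $H$.

The group $U$ has two orbits on the $50$ points, and its point stabilizers are noncentral of order $5$. Their images in $\F_{25}$ form an $\N_G(U)$-orbit of two lines. If $G\ne L$, these lines are $\F_5$ and $\F_5\zeta$ with $\zeta$ of order $8$. In either case $H$ fixes both lines, so it is intransitive. This completes the proof.
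\end{proof}

\section{Affine type}

\begin{lemma}\label{HA}
Let $R\le\AGL_k(p)$ be transitive and supersolvable of cyclic length $\ell$. Then $k\le\ell\lceil\log_p(k+1)\rceil$. If $R$ is metacyclic and regular, and lies in a primitive affine group that is not $2$-transitive, then $R$ is in Table~\textup{\ref{TabB}}.
\end{lemma}

\begin{proof}
We argue as in \cite[Section~4]{LPX}. A $p$-element of $\AGL_k(p)\le\GL_{k+1}(p)$ has order at most $p^{\lceil\log_p(k+1)\rceil}$. A Sylow $p$-subgroup of $R$ has order at least $p^k$, and it has a series with $\ell$ cyclic factors. The bound follows.

For $\ell\le2$ we obtain $k\le2$ or $p^k\in\{8,16,27,32,64,81,256\}$. Primitive affine groups of degree $2$, $4$, $8$ or $32$ are $2$-transitive, and $k=1$ gives row~1. If $k=2$ with $p$ odd, or if $p^k\in\{64,81,256\}$, then the exponent of $R$ divides $p^{k/2}$. So $R$ is in row~2.

The groups $\Z_9\times\Z_3$, $\Z_8\times\Z_2$, $\D_{16}$ and $\mathrm Q_{16}$, and the cyclic groups of orders $16$ and $27$, are B-groups; see \cite[Section~25]{W64} and \cite{Scott}. The other metacyclic groups of order $16$ or $27$ are in rows 2, 5 and~9.
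\end{proof}

For $p>k$ the bound reads $k\le\ell$, and it is attained by the translation group. For small $p$, finding the best bound for abelian $R$ is the subject of Eggert's conjecture \cite{Eggert}.

\section{Diagonal type}

\begin{lemma}\label{TwoFactors}
If an almost simple group $X$ with socle $T$ is a product of supersolvable subgroups $A$ and $B$, then $T\cong\PSL_2(p)$ for a prime $p\ge5$.
\end{lemma}

\begin{proof}
We go through the groups in Lemma~\ref{Simple}(a).

\textbf{Case 1.} $T\ne\PSL_2(q)$.

The largest prime divisor of $|\Aut(T)|$ divides this order exactly once. We may assume that it divides $|A|$, so that $A$ normalizes a Sylow subgroup for this prime. Hence the number $n$ of such Sylow subgroups divides $|B|$. The values of $n$ are as follows.
\[
\begin{array}{|l|l||l|l|}
\hline
T & n & T & n\\
\hline
\PSL_3(3),\ \M_{11} & 2^4\cdot3^2 & \PSL_3(8) & 2^9\cdot3\cdot7^2\\
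\PSL_3(4),\ \PSL_4(2) & 2^6\cdot3\cdot5 & \PSp_4(3) & 2^4\cdot3^4\\
\PSL_3(5) & 2^5\cdot5^3 & \PSU_3(8) & 2^9\cdot3^3\cdot7\\
\PSL_3(7) & 2^5\cdot3\cdot7^3 & &\\
\hline
\end{array}
\]
Let $s$ be the largest prime divisor of $n$. A Sylow $2$-subgroup $W$ of $B$ normalizes a Sylow $s$-subgroup $Y$ of $B$, and acts diagonalizably on $Y/\Phi(Y)$. If $n_s=s$, then $|Y|=s$ and $|\C_W(Y)|\le2$. If $n_s>s$, then $Y$ is $2$-generated and no involution of $\Aut(T)$ centralizes $Y$. So $|W|\le16$ for $\PSL_3(5)$, and $|W|\le8$ otherwise. This contradicts $n\mid|B|$.

\textbf{Case 2.} $T=\PSL_2(q)$ with $q=p^f\ge8$ and $f\ge2$.

If $q=8$, the argument of Case~1 shows that $36$ divides $|B|$. Then $B$ normalizes a nontrivial $3$-subgroup of $T$, so $|B|$ divides $54$, a contradiction.

Let $q\ge9$. We use Dickson's list of the subgroups of $T$ \cite[II.8.27]{Huppert}. We may assume that $|A\cap T|$ is divisible by a primitive prime divisor of $p^{2f}-1$. Then $A$ normalizes a nonsplit torus, so $B$ is transitive on the set $\Theta$ of the $q(q-1)/2$ nonsplit tori. For $q$ even, every involution of $T$ fixes some but not all members of $\Theta$. If $q=16$, then $B\cap T=\D_{30}$ and $B$ is regular on $\Theta$, which is therefore impossible.

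For the remaining $q$, the order of $B\cap T$ is divisible by $p$, and by $4$ if $p=2$. Hence $\mathbf O_p(B\cap T)\ne1$, and $B$ normalizes a subgroup of order $p$ in $T$. If $p=2$, then $B$ centralizes an involution of $T$ and is not transitive on $\Theta$.

If $p$ is odd, we may assume that $B$ consists of maps $z\mapsto\lambda z^\phi+\mu$, where $\lambda\in\F_p^\times$, $\mu\in\F_q$ and $\phi$ is a field automorphism. Identify $\Theta$ with the set of pairs $\{z,z^q\}$ with $z\in\F_{q^2}\setminus\F_q$. The function $(z-z^q)^2$ takes $(q-1)/2$ values on $\Theta$, but at most $f(p-1)/2$ values on a $B$-orbit. This is again a contradiction.
\end{proof}

Let $D(T,t)=T^t.(\Out(T)\times\Sy_t)$ be the full diagonal group of degree $|T|^{t-1}$. The group $D(T,2)$ acts on $T$. It is generated by inversion and by
\[
\Hol(T)=\{(x,y)\in\Aut(T)^2:xT=yT\},
\]
where $(x,y)$ acts as $z\mapsto x^{-1}zy$. For $T=\PSL_2(p)$ we put
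\[
F=\Hol(T)\cap(\AGL_1(p)\times\D_{2(p+1)}).
\]
The restriction $t=2$ in the next lemma belongs to the circle of results in \cite{LPS00,FLLWXZ}; we include a direct proof.

\begin{lemma}\label{SD}
Let $S$ be a supersolvable transitive subgroup of $D(T,t)$, where $t\ge2$. Then $t=2$ and $T=\PSL_2(p)$ for a prime $p\ge5$. Moreover, $S$ is conjugate to $F$ or to one of two regular subgroups $S_1$, $S_2$ of index $2$ in $F$. The groups $S_1$ and $S_2$ are those in rows $6$ and $7$ of Table~\textup{\ref{TabB}}, and $F$ is not metacyclic.
\end{lemma}

\begin{proof}
Assume first that $t=2$, and suppose that $S\not\le\Hol(T)$. Then the two projections of $S\cap T^2$ are isomorphic. By Lemma~\ref{Simple}(b), some prime $s$ divides $|T|$ but not $|S\cap T^2|$. A Sylow $s$-subgroup $W$ of $S$ embeds in $\Out(T)\times\Sy_2$, and $|W|\ge|T|_s$. By Lemma~\ref{Simple}(c), $s=2$ and $|W|=|T|_2=2|\Out(T)|_2$. So $W$ is semiregular and contains an involution that maps to the generator of $\Sy_2$. Such an involution has the form $z\mapsto yz^{-1}y$ with $y\in T$. It fixes $y$, a contradiction.

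Thus $S\le\Hol(T)$. Let $A$ and $B$ be its projections to $\Aut(T)$. Transitivity gives $T\subseteq AB$, so $AB=AT=BT$. By Lemma~\ref{TwoFactors}, $T=\PSL_2(p)$. We may assume that $p$ divides $|A|$, so that $A\le\AGL_1(p)$. Then $B$ is a supersolvable group transitive on the projective line, and Dickson's list gives $B\le\D_{2(p+1)}$. So $S\le F$ up to conjugacy.

Since $\PGL_2(p)=\AGL_1(p)\D_{2(p+1)}$, the group $F$ is transitive of order $2|T|$. Its derived subgroup is the cyclic group $F'=\Z_p\times\Z_{(p+1)/2}$, and $F/F'=\langle g\rangle\times\langle h\rangle\cong\Z_{p-1}\times\Z_2$. Here $g$ acts as a primitive root on $\Z_p$ and centralizes $\Z_{(p+1)/2}$, while $h$ centralizes $\Z_p$ and inverts $\Z_{(p+1)/2}$. As $F/\C_F(F')$ is not cyclic, $F$ is not metacyclic.

The involution in a point stabilizer maps to $g^{(p-1)/2}h$. So $F$ has exactly two proper transitive subgroups. One is the preimage $S_1$ of $\langle g\rangle$. The other is the preimage $S_2$ of $\langle gh\rangle$ if $p\equiv1\pmod4$, and of $\langle g^2,h\rangle$ if $p\equiv3\pmod4$.

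The group $S_1$ is an extension of $\Z_p$ by the fibre product of $\Z_{p-1}$ and $\Z_{p+1}$ over $\Z_2$. This fibre product is cyclic, so $S_1$ is as in row~6. If $p\equiv1\pmod4$, then $S_2$ splits over $F'$ by coprimality. If $p\equiv3\pmod4$, then $S_2=(\Z_p{:}\Z_{(p-1)/2})\times\D_{p+1}$. In both cases $S_2$ is as in row~7.

Now let $t$ be arbitrary. Write the points as classes $[x_1,\dots,x_t]$ of $t$-tuples modulo simultaneous left multiplication, and put $\pi_{ij}=x_i^{-1}x_j$. The stabilizer in $S$ of $\{i,j\}$ acts on the values of $\pi_{ij}$ as a subgroup of $D(T,2)$. Suppose that this subgroup is intransitive. Then it fixes a nonzero real function $\varphi$ on $T$ with sum zero.

The function $\varphi\circ\pi_{ij}$ has one $S$-image for each pair in the orbit of $\{i,j\}$. These images are mutually orthogonal, because $(\pi_{ij},\pi_{i'j'})$ is uniformly distributed on $T^2$ for distinct pairs. Their sum is thus a nonzero $S$-invariant function with sum zero, contrary to the transitivity of $S$.

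So the case $t=2$ applies to every pair. Hence $T=\PSL_2(p)$, and at most one projection of $S\cap T^t$ has order divisible by $p$. It follows that $p^{t-1}\le|S|_p\le p\,(t!)_p\le p^{1+(t-1)/4}$, and so $t=2$.
\end{proof}

\begin{theorem}\label{Diagonal}
Let $G$ be quasiprimitive of holomorph simple, holomorph compound, simple diagonal, compound diagonal or twisted wreath type. If $G$ has a supersolvable transitive subgroup $R$, then Theorem~\textup{\ref{Main}(c)} holds. The bound there is attained for all $p$ and $j$.
\end{theorem}

\begin{proof}
In all five types $G\le D(T,t)\wr\Sy_j$ in product action, for some $t\ge2$ and $j\ge1$. By Lemmas~\ref{Box}(a) and~\ref{SD}, $t=2$ and $T=\PSL_2(p)$. Moreover, the coordinate stabilizer $R_i$ induces a conjugate of $F$, $S_1$ or $S_2$. This induced group has a normal, noncentral Sylow subgroup $P_i$ of order $p$, which lies in one of the two simple factors of $T^2$.

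By Lemma~\ref{Rank}(b), $j\le r$ and a Sylow $p$-subgroup $P$ of $R$ lies in the base. As $|P|\ge p^j$, we have $P=P_1\times\dots\times P_j$. Since $[P_i,R_i]=P_i$, it follows that $P\le R'$. Take a normal series of $R$ with $\ell$ cyclic factors. Its last proper term contains $P$, and each factor contributes at most $p$ to $|P|$. Hence $j\le\ell-1$.

Suppose that $G$ is of twisted wreath type, with regular socle $N\cong T^j$. Then $\C_G(N)=1$, so every $P_i$ lies in $N$. The part of $R$ in the base therefore embeds in $\AGL_1(p)^j$. Since $|R|\ge|T|^j$, the group induced by $R$ on the coordinates has order at least $((p+1)/2)^j\ge3^j$. But a solvable subgroup of $\Sy_j$ has order at most $24^{(j-1)/3}<3^j$ by \cite{Dixon}. (A similar count is used in \cite[Chapter~8]{LX}.) So this type does not occur.

Finally, $S_1^j$ is regular in the primitive group $\Hol(T)\wr\Sy_j$. Write its $i$-th factor as $P_i{:}Z_i$, with $Z_i$ cyclic. Then $S_1^j$ has rank $j$, and it has a normal series with the $j+1$ cyclic factors $P_1$, $Z_1\times P_2,\dots,Z_{j-1}\times P_j$, $Z_j$.
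\end{proof}

\section{Product action type}

We first show that Lemma~\ref{Rank}(a) is sharp for prime degree. The use of an invariant quadratic function in the construction is modelled on an idea of Heged\H{u}s \cite{Hegedus}.

\begin{theorem}\label{Sharp}
For every prime $p\ge5$ and every $k\ge1$, the group $\Z_p\wr\Sy_k$ has a regular subgroup of rank $k-v_p(k!)$.
\end{theorem}

\begin{proof}
Let $V=\F_p^k$, and let $Q_k$ be a Sylow $p$-subgroup of $\Sy_k$. We construct by induction a regular subgroup $P_k$ of $V{:}Q_k$ that maps onto $Q_k$. For $k<p$ take $P_k=V$.

Let $k\ge p$ and $k'=\lfloor k/p\rfloor$, so that $Q_k=\Z_p\wr Q_{k'}$. The coordinates moved by $Q_k$ form blocks $\{i\}\times\F_p$ for $1\le i\le k'$. For $v\in V$ put
\[
x_i=\sum_{t\in\F_p}v_{i,t},\qquad y_i=\sum_{t\in\F_p}t\,v_{i,t},\qquad z_i=y_i-\frac{x_i(x_i-1)}2.
\]
The subspace $V_0$ on which all $x_i$ and $y_i$ vanish is $Q_k$-invariant, and $Q_k$ acts faithfully on $V/V_0$. The map $(x,z)$ identifies $V/V_0$, as a set, with $\F_p^{k'}\times\F_p^{k'}$.

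Let $e_i$ shift the $i$-th block by $t\mapsto t+1$ and then add the basis vector at $(i,0)$. It sends $(x_i,y_i)$ to $(x_i+1,y_i+x_i)$. So it adds $1$ to $x_i$ and fixes $z$. For an element $g\colon w\mapsto w^\sigma+u$ of $P_{k'}$, let $\hat g$ permute the blocks by $\sigma$ and then add a vector with $x=0$ and $y=u$. It sends $(x,z)$ to $(x^\sigma,z^g)$.

Let $P_k$ be generated by $V_0$, the $e_i$ and the $\hat g$. It induces on $V/V_0$ the regular group of all maps $(x,z)\mapsto(x^\sigma+c,z^g)$, with kernel $V_0$. Hence $P_k$ is regular, and it maps onto $Q_k$. In particular $B=P_k\cap V$ has dimension $k-v_p(k!)$.

It remains to show that every $X\le P_k$ is generated by $\dim B$ elements. Put $Y=X\cap V$. The coordinates moved by $X/Y$ form a union of $s$ blocks, for some $s\ge0$. Let $V_1$ be the span of these $ps$ coordinates. By \cite{KP}, a $p$-group that moves $ps$ points is generated by $s$ elements, and this applies to $X/Y$.

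On each of its nontrivial orbits $O$ on the coordinates, $X$ has a fixed-point-free element. This element has at most $|O|/p$ Jordan blocks on $\F_p^O$. So every submodule of $\F_p^O$ is generated by $|O|/p$ elements, and every submodule of $V_1$ by $s$ elements. Also $\dim(B\cap V_1)\ge\dim(V_0\cap V_1)=(p-2)s$. The minimal number of generators of $X$ is therefore at most
\[
s+s+\dim Y/(Y\cap V_1)\le2s+\dim B-(p-2)s\le\dim B.\qedhere
\]
\end{proof}

We now turn to metacyclic groups.

\begin{theorem}\label{PA}
Let $m\ge3$. Up to permutation isomorphism, the metacyclic transitive subgroups of $\Sy_m\wr\Sy_2$ are the groups $R(m,\rho)$ and the regular groups in rows $3$--$5$ of Table~\textup{\ref{TabB}}. The regular groups $R(m,\rho)$ are those in row $2$.
\end{theorem}

\begin{proof}
Let $R=\langle a\rangle\langle b\rangle$ be such a subgroup, where $a^b=a^\rho$. Let $N=\langle a\rangle$, which is semiregular, and let $R_0$ be the part of $R$ in the base. A \emph{line} is a row or a column of $\Delta^2$.

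For a prime $p$, let $a_p$ and $b_p$ be the $p$-parts of $a$ and $b$. Then $P=\langle a_p\rangle\langle b_p\rangle$ is a Sylow $p$-subgroup of $R$. Let $\overline P$ be the group it induces on a box; note that $\langle a_p\rangle$ acts faithfully there. Elements of $\overline P$ in the base have order dividing $m_p$, and the others have order dividing $2m_p$. Call $p$ \emph{tame} if the exponent of $\overline P$ divides $m_p$. Every odd prime is tame, and so is $2$ when $m$ is odd.

If $p$ is tame, then $|\overline P|\ge m_p^2$ forces $\overline P$ to be regular and to be a semidirect product of two cyclic groups of order $m_p$. Comparing orders, for $\omega$ in the box we obtain
\begin{equation}\label{tame}
|a_p|=m_p,\qquad\langle a_p\rangle\cap\langle b_p\rangle=1,\qquad m_p\mid|b_p|,\qquad P_\omega=\langle b_p^{m_p}\rangle,
\end{equation}
and $P_\omega$ is a Sylow $p$-subgroup of $R_\omega$.

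\textbf{Case 1.} All primes are tame.

By \eqref{tame}, $R=N{:}\langle b\rangle$ with $|N|=m$. A point stabilizer $C$ and the group $\langle b^m\rangle$ are both complements to $N$ in $N\langle b^m\rangle$. Their Sylow subgroups are conjugate in $R$, and hence under $N$. So the class of $C$ in $H^1(\langle b^m\rangle,N)$ restricts trivially to every Sylow subgroup, and is therefore trivial. Thus we may take $C=\langle b^m\rangle$. The action on the cosets $Cb^ya^x$ is then that of $R(m,\rho)$.

Conversely, $R(m,\rho)$ is a metacyclic transitive subgroup of $\Sy_m^2$. It is regular if and only if $\rho^m\equiv1\pmod m$.

\textbf{Case 2.} The prime $2$ is not tame.

Put $n=m_2\ge2$, and from now on let $P$ be the Sylow $2$-subgroup. Then $\overline P$ has an element of order $2n$, which interchanges rows and columns. By Lemma~\ref{Box}(a), $R$ is transitive on the $2m$ lines, and $\overline P$ is transitive on the $2n$ lines of the box.

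(i) \emph{The group $\overline P$.} If $n=2$, then $\overline P=\Z_4$ or $\D_8$. Let $n\ge4$, and write $\bar a$, $\bar b$ for the images of $a_2$, $b_2$. Put $\alpha=|\bar a|$ and $\beta=|\overline P:\langle\bar a\rangle|$, so that $\alpha,\beta\le2n$ and $\alpha\beta\ge n^2$. The stabilizer $\overline A$ of a line in $\overline P$ is core-free, so it meets $\langle\bar a\rangle$ trivially. Hence $\overline A$ is cyclic of order $\alpha\beta/2n\ge n/2$, and its involution $\tau$ is not central.

Suppose that $\alpha=2n$. Then $\overline P=\langle\bar a\rangle{:}\overline A$, and $\overline A$ acts faithfully on $\langle\bar a\rangle$. So $|\overline A|=n/2$ and $\overline P$ is regular. Moreover, $\overline A$ acts as $\langle3\rangle$ or $\langle5\rangle$, or else $n=4$ and $\overline P=\D_{16}$. An involution outside the base fixes a point, so the last possibility is excluded. Thus $\overline P$ is in row~5.

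Suppose that $\alpha\le n$. Then $\beta\ge n$, so $\bar b^{\beta/2}$ is central. Write $\tau=\bar a^i\bar b^{\beta/2}$. As $\bar a^i$ is not central, its order is at least $4$, and so $\bar b^\beta=\bar a^{-2i}\ne1$. Since $|\bar b|\le2n$, we deduce that $\alpha=\beta=n$, that $\bar b^n=\bar a^{n/2}$, and that $\bar a^i$ has order $4$. Hence $\rho\equiv-1\pmod4$. Again $\overline P$ is regular, and now $\langle\bar a\rangle\overline A$ has index $2$ in $\overline P$.

(ii) \emph{The odd primes $p$ dividing $m$.} Let $d$ be the order of $\rho$ modulo $p$, and put $K=\langle a,b^d\rangle$. By \eqref{tame}, we have $R/\langle a^p,b^{dp}\rangle=V{:}\Z_d$. Here $V=\Z_p^2$ is the image of $K$, and $b$ acts on $V$ as $\mathrm{diag}(\rho,1)$. Also $V$ is the Frattini quotient of each Sylow $p$-subgroup of $R$.

For a line $\lambda$, let $V_\lambda\le V$ be the image of a Sylow $p$-subgroup of $R_\lambda$. Since $p$ divides $|R:R_\lambda|$, we have $V_\lambda\ne V$. A Sylow $p$-subgroup of $R$ is the product of its stabilizers of a row $\lambda$ and a column $\mu$ of its box. So $V=V_\lambda V_\mu$ for this pair. By the transitivity of $R$ on points, the same holds for every row $\lambda$ and every column $\mu$.

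Thus each $V_\lambda$ has order $p$, and it is moved by every element of $R\setminus R_0$. It follows that $K\le R_0$ and $b\notin R_0$. Hence $V_\lambda$ is not an eigenspace of $b$, and its stabilizer in $R$ is $K$. So $R_\lambda\le K$ for all lines $\lambda$. For a row $\lambda$ and a column $\mu$ we get
\[
|K|\ge|R_\lambda R_\mu|\ge\frac{(|R|/2m)^2}{|R|/m^2}=\frac{|R|}4,
\]
and therefore $d=2$ or $4$.

Since $a\in R_0$, the order of $a_2$ is at most $n$. For $n=2$ this excludes $\overline P=\D_8$. For $n\ge4$ it gives the second alternative in (i). In that case $K$ contains a subgroup of index $2$ in $P$, so $d=2$.

(iii) \emph{The group $R$ is regular.} Let $s$ be an odd prime. By (ii), $b_s$ centralizes $a_p$ for $p\ne s$, and $b_s^{m_s}$ centralizes $a_s$. So $b_s^{m_s}$ is central, and \eqref{tame} shows that point stabilizers are $2$-groups.

As $m\ge3$, (i) and (ii) show that $\overline P$ is regular. So for $\omega$ in the box, $R_\omega=P_\omega$ is the kernel of $P$ on the box. Now $[R_\omega,P]\le R_\omega\cap N=1$, and each $b_s$ with $s$ odd centralizes $P$. For each odd $p\mid m$ we have $R_\omega\le K$, so $R_\omega$ centralizes $a_p$. Thus $R_\omega$ is central, and hence trivial.

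Combining (i)--(iii) with \eqref{tame}, we see that $R$ is in row~3 if $n=2$, and in row~4 or~5 if $n\ge4$.

\textbf{Existence in rows 3--5.} Let $R$ be one of these groups. It suffices to find subgroups $A\le R_0\le R$ with $|R:R_0|=2$ and $|A|=m/2$, such that
\[
g^2\ne1\quad\text{and}\quad A\cap A^g=1\qquad\text{for all }g\in R\setminus R_0.
\]
Indeed, $R$ then acts semiregularly, and so regularly, on the $m^2$ pairs $\{Ax,Ay\}$ with $x\in R_0$ and $y\notin R_0$. This embeds $R$ in $\Sy_m\wr\Sy_2$.

Put $c=4$ in row~3 and $c=2$ in row~4, and take $R_0=\langle a,b^2\rangle$ and $A=\langle ab^c\rangle$. As $4$ divides $|R:\langle a\rangle|$, all involutions lie in $R_0$. With $\sigma=\rho^{-c}$ we have
\[
(ab^c)^h=a^{1+\sigma+\dots+\sigma^{h-1}}b^{ch}.
\]
Here $\sigma\equiv1$ modulo each prime divisor of $|a|$, and also modulo $4$ in row~4. So the exponent of $a$ has the same valuation as $h$ at each of these primes. It follows that $|A|=m/2$ and $A\cap\langle a\rangle=1$.

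For a prime $p$ dividing $m/2$, take $h=m/2p$. The resulting element $x\in A$ of order $p$ equals $a'b'$, where $b'=b^{ch}$ is central and $a'\in\langle a\rangle$ has order $p$ in row~3 and order $2p$ in row~4. By the conditions on $\rho$, no $g\notin R_0$ centralizes $a'$. So $x^{-1}x^g$ is a nontrivial element of $\langle a\rangle$, and $x^g\notin A$, as required.

In row~5 take $R_0=\langle a^2,b\rangle$ and $A=\langle b\rangle$. The involution $\tau$ of $A$ maps $a$ to $a^{1+m}$, or to $a^3$ if $(m,\rho)=(4,3)$. For odd $i$, it does not commute with $a^i$, and neither $a^i$ nor $a^i\tau$ is an involution. Both conditions follow.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem~\textup{\ref{Main}}]
The affine type is covered by Lemma~\ref{HA}, and the almost simple type by Theorem~\ref{AS} applied to $G=RG_\omega$. Theorem~\ref{Diagonal} covers all other types except the product action type.

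In that type, $R$ is transitive on $\Delta^k$. By Lemma~\ref{Box}(a), $H$ has a supersolvable subgroup transitive on $\Delta$, so $T\in\calL$ by Theorem~\ref{AS}. The bounds on $k$ are those of Lemma~\ref{Rank}.

For the converse, let $H$ be an almost simple primitive group with a supersolvable transitive subgroup $S$. Then $S^k$ is transitive in the primitive group $H\wr\Sy_k$, so every $T\in\calL$ occurs. The bounds in (d) are attained in $\Sy_m\wr\Sy_k$, by $\Z_m^k$ if $m$ is not a prime power, and by the group of Theorem~\ref{Sharp} if $m$ is prime.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{Meta}}]
Here $r\le\ell\le2$. In case (c) we get $j=1$, and Lemma~\ref{SD} applies. In case (d) note that $v_p(k!)\le(k-1)/(p-1)$, and that $e(p-1)\ge3$ when $p^e\ge5$. So $k\le(3r-1)/2$, which gives $k=2$, and Theorem~\ref{PA} applies. The groups occur in $\Hol(\PSL_2(p))$ and $\Sy_m\wr\Sy_2$, respectively.
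\end{proof}

\begin{proof}[Proof of Corollary~\textup{\ref{Bgroups}}]
Each group in Table~\ref{TabB} is regular in a primitive group that is not $2$-transitive. For row~1 take $\Z_p$ itself, for rows~2--5 take $\Sy_m\wr\Sy_2$, and for rows~6--7 take $\Hol(\PSL_2(p))$. For row~8 take $\A_p$ acting on pairs. For row~9 take, in order,
\begin{itemize}
\item $\PSU_4(2)$ of degree $27$;
\item $\PSL_2(29)$ on the cosets of $\A_5$;
\item $\PSL_5(2)$ on projective lines;
\item $\Aut(\PSL_3(8))$ on flags;
\item $\Aut(\PSU_4(8))$ on totally isotropic lines.
\end{itemize}
The first four are listed in \cite[Theorem~3.3]{LPX}, and the last was treated in Theorem~\ref{AS}.

Conversely, let $R$ be a metacyclic regular subgroup of a primitive group $G$ that is not $2$-transitive. If $G$ is not almost simple, then $R$ is in Table~\ref{TabB} by Lemma~\ref{HA} and Theorems~\ref{Main} and~\ref{Meta}.

Suppose that $G$ is almost simple with socle $T$. The regular subgroups of such groups are listed in \cite[Theorem~1.1]{LPS10}; for the solvable ones see also \cite{BL}. Inspection of that list shows that either $R$ is in row~8 or~9, or $(T,|R|)$ is one of
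\[
(\PSU_4(2),27),\quad(\mathrm J_2,100),\quad(\mathrm{HS},100),\quad(\PSU_4(3),162),\quad(\mathrm{He},2058).
\]
The abelian metacyclic groups of order $27$ are B-groups, so the first pair gives row~9.

If $|R|=100$, then $R$ has Sylow $5$-subgroup $\Z_5^2$. If its exponent is $10$, then $R$ is in row~2. Otherwise $R=\Z_5{:}\Z_{20}$. The abelian group $\Z_5\times\Z_{20}$ has a cyclic Sylow $2$-subgroup, so it is a B-group \cite[Section~25]{W64}. Hence $R$ is in row~3.

A Sylow $3$-subgroup of $\PSU_4(3)$ has exponent $9$, and all its cubes lie in its centre, which has order $3$. So it contains no metacyclic group of order $81$. A Sylow $7$-subgroup of $\mathrm{He}$ has order $7^3$ and exponent $7$, so it is not metacyclic. This excludes the last two pairs and completes the proof.
\end{proof}

\end{document}
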